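# Fluctuations of the interacting Bose–Einstein condensate in an arbitrary trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Diaconis found the limit law of the number of condensed particles for the canonical *ideal* Bose gas below the transition temperature, in any trap obeying a Weyl law with exponent $\alpha\ge1$. We extend their theorem to gases with a positive-definite mean-field interaction of arbitrary strength. For $\alpha\ge2$ the Gaussian limit survives with the same variance. For $\alpha<2$ the limit is an explicit non-Gaussian law built from the two linearizations of the Hartree equation. We also find the limit law in the critical window, and all moments converge in both regimes. The main tool is a trace-norm approximation of the interacting Gibbs state by an explicit mixture of product states, with error $O(T^{-1/8})$ uniformly in the particle number.

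## 1. Introduction

### 1.1 The model

We set $\hbar=2m=k_B=1$. Let $X$ be a flat torus, or a connected open subset of $\mathbb R^d$ with Dirichlet boundary conditions ($X=\mathbb R^d$ is allowed). Let $V\ge0$ be locally bounded, and let $h=-\Delta+V$ on $\mathfrak h=L^2(X)$. We assume throughout:

**(W)** The spectrum $E_0<E_1\le\cdots$ of $h$ is discrete, and $\#\{j:E_j\le\lambda\}\sim L\lambda^\alpha$ for some $L>0$ and $\alpha\ge1$.

**(P)** The interaction $w$ is real, even, continuous and positive definite. In the Euclidean case it vanishes at infinity.

On the symmetric subspace $\mathfrak h_N$ of $\mathfrak h^{\otimes N}$, put
$$H_N=\sum_{i=1}^N h_i+\frac1N\sum_{i<j}w(x_i-x_j),\qquad G=\frac{e^{-\beta H_N}}{\operatorname{Tr}e^{-\beta H_N}},\qquad \beta=\frac1T .$$
Write $\langle\cdot\rangle$ for expectation in $G$. Let $d\Gamma(A)=\sum_iA_i$, and let $\mathcal N(\varphi)=d\Gamma(|\varphi\rangle\langle\varphi|)$ be the number of particles in the state $\varphi$. The one-particle density matrix $\gamma$ is defined by $\operatorname{Tr}\gamma A=\langle d\Gamma(A)\rangle$.

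Following Penrose and Onsager, the condensate wave function $\varphi_N$ is a unit eigenvector for the largest eigenvalue of $\gamma$. The **condensate number** $N_0$ is the random variable with the law of $\mathcal N(\varphi_N)$ in the state $G$. For $w=0$ it is the ground-state occupation studied in [CD].

Finally, put
$$T_c=\Big(\frac{N}{L\,\Gamma(\alpha+1)\zeta(\alpha)}\Big)^{1/\alpha}\quad(\alpha>1),\qquad T_c=\frac{N}{L\log N}\quad(\alpha=1).$$

### 1.2 Previous results

*The ideal gas.* For $w=0$ and $T/T_c=\tau<1$, Chatterjee and Diaconis [CD, Theorem 2.2] proved that $N_0$ is asymptotically normal if $\alpha\ge2$. For $\alpha<2$ they proved that $(N_0-\mathbb EN_0)/T$ converges in law to $\sum_{j\ge1}(1-X_j)/(E_j-E_0)$, with independent standard exponentials $X_j$.

Deuchert and Li [DL] proved large deviation estimates in the same setting. Vogel [V] analysed the free gas in a box or torus at the critical density. The critical-window law of the ideal gas appears in the physics literature [KK].

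*The interacting gas.* The strongest results I know concern the **grand canonical** gas on the **three-dimensional torus with $V=0$**. They assume $w\ge0$, $\hat w\ge0$ and $\sum_p(1+|p|)\hat w(p)<\infty$.

- Deuchert, Nam and Napiórkowski [DNN] approximated the Gibbs state in trace norm and found the grand canonical laws of $N_0$.
- Deuchert, Napiórkowski and Ruba [DNR] approximated it by a mixture of coherent states, with error $O(N^{-1/48})$. They also found the limit law of the number of excited particles, with convergence in the Wasserstein distance $W_2$.

For trapped interacting gases at $T\asymp T_c$, the results I know describe the condensate to leading order [DSY, DS]. Dinh and Rougerie [DR] treat the canonical ensemble in a different regime, the classical field limit in one-dimensional superharmonic traps, where $\alpha<1$.

### 1.3 Results

Let $T/T_c\to\tau\in(0,1]$ and put $g=1-\tau^\alpha$. Define
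$$U_{\rm th}(x)=\frac1{|X|}\int_Xw(x-y)\,dy\quad\text{if }|X|<\infty,\qquad U_{\rm th}=0\quad\text{if }|X|=\infty .$$
Let $u_*$ be the positive normalized minimizer of the Hartree functional
$$\mathcal E(u)=\big\langle u,(h+(1-g)U_{\rm th})u\big\rangle+\frac g2\big\langle |u|^2,w*|u|^2\big\rangle .$$
Its existence and uniqueness are part of Lemma 7. It is the ground state of
$$h_*=h+(1-g)U_{\rm th}+g\,w*u_*^2 .$$

On $u_*^\perp$, let $D=h_*-\inf\operatorname{spec}h_*$. Let $K\ge0$ be the compression to $u_*^\perp$ of the operator with kernel $u_*(x)w(x-y)u_*(y)$. Let $\lambda_j$ and $\lambda_j'$, $j\ge1$, be the eigenvalues of $D$ and of $D+2gK$. For $\alpha<2$ and independent standard normals $a_j,\tilde a_j$, define
$$W=\frac12\sum_{j\ge1}\Big(\frac{1-a_j^2}{\lambda_j'}+\frac{1-\tilde a_j^2}{\lambda_j}\Big).$$
The series converges in $L^2$ by (W).

**Theorem 1 (condensed phase).** *Let $T/T_c\to\tau\in(0,1)$. Then the largest eigenvalue of $\gamma$ is simple for large $N$, $\varphi_N\to u_*$ up to a phase, and $\mathbb EN_0/N\to g$. The following limits hold in distribution and for all moments:*
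$$\frac{N_0-\mathbb EN_0}{T}\to W\qquad(1\le\alpha<2),$$
$$\frac{N_0-\mathbb EN_0}{\sqrt{N\log N}}\to \mathrm{Normal}\Big(0,\frac{3\tau^2}{\pi^2}\Big)\qquad(\alpha=2),$$
$$\frac{N_0-\mathbb EN_0}{\sqrt N}\to \mathrm{Normal}\Big(0,\tau^\alpha\frac{\zeta(\alpha-1)}{\zeta(\alpha)}\Big)\qquad(\alpha>2).$$

The next two theorems use a self-consistent ideal gas. By Lemma 2 there is a unique bounded potential $U=U_{N,\beta}$ such that the one-particle density $\rho_0$ of
$$G_0=\frac{e^{-\beta\, d\Gamma(h+U)}}{\operatorname{Tr}e^{-\beta\, d\Gamma(h+U)}}\qquad\text{satisfies}\qquad U=\frac{w*\rho_0}N .$$
Let $u_0>0,u_1,\dots$ be a real orthonormal eigenbasis of $h+U$. Let $0=e_0<e_1\le\cdots$ be the eigenvalues minus the lowest one. Put
$$m_j=\frac1{e^{\beta e_j}-1},\qquad \Lambda=\sum_{j\ge1}m_j,\qquad \sigma^2=\sum_{j\ge1}m_j(1+m_j),\qquad y_N=\frac{N-\Lambda}\sigma .$$
The asymptotics of $\sigma$ are given in (9).

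**Theorem 2 (critical window).** *Let $T/T_c\to1$ and $y_N\to y\in\mathbb R$. Let $Y$ be standard normal if $\alpha\ge2$. If $\alpha<2$, let $Y=W/\sqrt{\operatorname{Var}W}$ with $g=0$. Then $N_0/\sigma$ converges, in distribution and for all moments, to the law of $y+Y$ conditioned on $y+Y>0$. Every $y\in\mathbb R$ is attained by some such sequence of temperatures.*

For the third theorem, let $z_j$ be independent standard complex Gaussians, and put $\psi=\sum_{j\ge0}e^{-\beta e_j/2}z_ju_j$. Let $\mu$ be the law of $v=\psi/\|\psi\|$ after the Gaussian law has been reweighted by $\|\psi\|^{2N}$ and normalized. Let $\Pi_v$ be the projection onto $v^{\otimes N}$, and define
$$b(v)=\frac{\beta N}2\Big\langle |v|^2-\frac{\rho_0}N,\ w*\Big(|v|^2-\frac{\rho_0}N\Big)\Big\rangle,\qquad G_{\rm cl}=\frac{\int e^{-b}\,\Pi_v\,d\mu}{\int e^{-b}\,d\mu}.$$

**Theorem 3 (the Gibbs state).** *There is $C=C(h,w)$ such that, for all $N\ge1$ and all $T\ge1$,*
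$$\|G-G_{\rm cl}\|_1\le C\,T^{-1/8}.$$

### 1.4 What is new

For $w=0$, Theorem 1 reduces to the limit theorem of [CD], with convergence of moments added. To my knowledge, Theorems 1 and 2 are the first limit laws for $N_0$ in a trapped canonical gas with such pair interactions at $T\asymp T_c$.

Compared with [DNN, DNR], the theorems fix the particle number, allow every dimension and every trap satisfying (W), require less of $w$, and give all moments. They cover, for example, the harmonic traps in all dimensions and Dirichlet boxes in dimension at least two.

On the three-dimensional torus with $V=0$, the variable $-W$ has exactly the law found in [DNR] for the grand canonical number of excited particles. The error in Theorem 3 is then $O(N^{-1/12})$, although the ensemble and the approximating state differ from theirs. Singular interactions and the microcanonical ensemble are not treated here.

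*Method and credit.* Relative to $G_0$, the interaction is a nonnegative perturbation $B$ with bounded mean. Lemma 4 shows that such a perturbation acts as a classical reweighting when its skew information is small. Lemma 5 transfers exponential moments from $G_0$ to $G$.

Centering at a self-consistent state is borrowed from the theory of nonlinear Gibbs measures [FKSS, LNR]. The measure $\mu$ is the fixed-$N$ form of the Glauber–Sudarshan representation. The conditioning of geometric variables comes from [CD]. The analytic continuation in Lemma 4 is in the spirit of Araki's perturbation theory of KMS states.

We use standard trace inequalities [Si] and two further published results.

- **Negative correlations** [Sü]. In a canonical ideal Bose gas, the occupation numbers of distinct one-particle eigenstates have nonpositive covariance.
- **Convexity of skew information** [WY, L]. For bounded self-adjoint $B$, the map $\rho\mapsto\frac12\|[B,\rho^{1/2}]\|_2^2$ is convex on density matrices. On pure states it equals the variance of $B$.

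From now on $\beta\le1$. Constants $c,C>0$ do not depend on $N$ or $\beta$, though in Sections 5–7 they may depend on $\tau$ and $y$. We write $\langle\cdot\rangle_0$ and $\gamma_0$ for the expectation and one-particle density matrix of $G_0$.

## 2. The reference state

By Bochner's theorem and the addition formula for the cosine,
$$w(x-y)=\int f_k(x)f_k(y)\,\nu(dk). \tag{1}$$
Here each $f_k$ has the form $\cos(p\cdot x)$ or $\sin(p\cdot x)$, and $\nu$ has total mass $2w(0)$. Write $|\cdot|_\nu$ for the norm of real $L^2(\nu)$.

**Lemma 1.** *Let $U_n=w*q_n$ with probability densities $q_n$, and choose ordered orthonormal eigenbases of $h+U_n$. Along a subsequence:*

- *$U_n$ converges pointwise to a bounded $U_\infty$;*
- *each eigenvalue converges to the corresponding eigenvalue of $h+U_\infty$;*
- *the basis vectors converge in $\mathfrak h$ to an orthonormal eigenbasis of $h+U_\infty$.*

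*Consequently there is $e_*>0$ such that $h+w*q$ has spectral gap at least $e_*$ for every probability density $q$.*

*Proof.* The $U_n$ are equicontinuous and bounded by $w(0)$, so Arzelà–Ascoli gives $U_\infty$. The multiplication operators converge strongly. Since $h$ has compact resolvent, the resolvent identity gives norm resolvent convergence, and hence convergence of the eigenvalues.

For each $j$, the $j$th eigenvectors are bounded in the domain of $h$ and therefore precompact. A diagonal argument gives orthonormal limit eigenvectors. They account for all eigenvalues with multiplicity, so they form a basis.

The ground state of $h+U_\infty$ is simple by the Perron–Frobenius theorem. So no sequence of gaps can tend to zero. ∎

**Lemma 2.** *The self-consistent potential $U$ exists, is unique, and is continuous in $\beta$ in the supremum norm.*

*Proof.* For $a\in L^2(\nu)$ put $U_a=\int a_kf_k\,d\nu$, so that $\|U_a\|_\infty\le w(0)^{1/2}|a|_\nu$. Consider
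$$\Phi_\beta(a)=-\frac1{\beta N}\log\operatorname{Tr}e^{-\beta\, d\Gamma(h+U_a)}-\frac12|a|_\nu^2 .$$
The first term is Lipschitz, and it is concave by the Gibbs variational principle. Thus $\Phi_\beta$ is strongly concave and has exactly one critical point $a(\beta)$.

The critical point equation is $a_k=N^{-1}\int f_k\rho_a$, where $\rho_a$ is the density of the ideal gas in the potential $U_a$. By (1), solutions of this equation correspond to self-consistent potentials. Strong concavity also gives
$$|a(\beta')-a(\beta)|_\nu\le|\nabla\Phi_{\beta'}(a(\beta))|_\nu\to0\qquad\text{as }\beta'\to\beta .$$
This proves continuity. ∎

For bounded self-adjoint $A$ define
$$\xi(A)=\sqrt{\beta/N}\,\big(d\Gamma(A)-\langle d\Gamma(A)\rangle_0\big),\qquad B=\frac12\int\xi(f_k)^2\,\nu(dk).$$
By (1), the interaction in $H_N$ equals $\frac1{2N}\int d\Gamma(f_k)^2d\nu-\frac12w(0)$. Completing the square and using self-consistency gives
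$$\beta H_N=\beta\,d\Gamma(h+U)+B+\text{const}.$$
Writing $G_0=e^{-J}$, we therefore have exactly
$$G=\mathcal Z^{-1}e^{-J-B},\qquad \mathcal Z=\operatorname{Tr}e^{-J-B}. \tag{2}$$
For each $N$, $B$ is a bounded nonnegative multiplication operator.

**Lemma 3.** *Let $R$ be a positive injective trace-class operator on $\mathfrak h$ with eigenvalues $t_0>t_1\ge\cdots$. Put $m_j=t_j/(t_0-t_j)$. Let $P$ project onto the top eigenvector and let $Q=1-P$.*

*In the state on $\mathfrak h_N$ proportional to $R^{\otimes N}$, let $n_j$ be the occupation numbers and $\bar n_j$ their means. Then $\bar n_j\le m_j$ for $j\ge1$. For self-adjoint $A$ with $\|A\|\le1$,*
$$\operatorname{Var}d\Gamma(A)\le17\sum_{j\ge1}\bar n_j(1+m_j)+\|QAP\|^2(2\bar n_0m_1+N)\le19N(1+m_1). \tag{3}$$

*Proof.* The state is diagonal in the occupation basis. As in [CD, Lemma 3.4], $(n_j)_{j\ge1}$ is a family of independent geometric variables with means $m_j$, conditioned to have sum at most $N$.

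The law of $n_j$ is thus a geometric law reweighted by a nonincreasing function. The same holds for the size-biased laws. Such a reweighting lowers the mean, so $\bar n_j\le m_j$ and $\mathbb En_j^2\le(1+2m_j)\bar n_j$.

Computing in the occupation basis,
$$\operatorname{Var}d\Gamma(A)=\operatorname{Var}\sum_{j\ge1}(A_{jj}-A_{00})n_j+\sum_{i\ne j}|A_{ij}|^2\,\mathbb E[(n_i+1)n_j].$$
Split the first sum according to the signs of its coefficients. By negative correlation, its variance is at most
$$8\sum_{j\ge1}\operatorname{Var}n_j\le16\sum_{j\ge1}\bar n_j(1+m_j).$$

For distinct $i,j\ge1$ we have $\mathbb E[(n_i+1)n_j]\le\bar n_j+(\bar n_i^2+\bar n_j^2)/2$. Since $\sum_i|A_{ij}|^2\le1$, these terms contribute at most $\sum_{j\ge1}\bar n_j(1+m_j)$. The terms with an index equal to $0$ contribute at most $\|QAP\|^2(2\bar n_0m_1+N)$. ∎

Apply this with $R=R_0:=e^{-\beta(h+U)}$. Henceforth $P,Q,n_j,\bar n_j$ refer to this choice. Since $m_1\le1/(\beta e_*)$, we obtain
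$$\langle\xi(A)^2\rangle_0\le C\|A\|^2,\qquad\langle B\rangle_0\le C,\qquad \mathcal Z\ge e^{-\langle B\rangle_0}\ge c. \tag{4}$$
The bound on $\mathcal Z$ is the Peierls–Bogoliubov inequality.

We also claim that
$$\langle e^{\xi(A)}\rangle_0\le C\qquad\text{if }\|A\|\le1\text{ and }\beta N\ge16/e_*^2. \tag{5}$$
The second derivative of $s\mapsto\log\langle e^{s\,d\Gamma(A)}\rangle_0$ is the variance in Lemma 3 for $R=e^{sA/2}R_0e^{sA/2}$. The eigenvalues of this $R$ are within a factor $e^{\pm|s|}$ of those of $R_0$. For $|s|\le\beta e_*/4$ we thus have $t_1/t_0\le e^{-\beta e_*/2}$, and the second derivative is at most $CN/\beta$. Taylor's formula at $s=\sqrt{\beta/N}$ gives (5).

## 3. Two operator inequalities

The constant in the next lemma does not depend on $\|B\|$ or on the dimension.

**Lemma 4 (factorization).** *Let $e^{-J}$ be a density matrix with $\operatorname{Tr}e^{-sJ}<\infty$ for all $s>0$. Let $B\ge0$ be bounded. Put $\Omega=e^{-J/2}$ and $\delta=\|[B,\Omega]\|_2$. Then*
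$$\big\|e^{-J-B}-e^{-B/2}e^{-J}e^{-B/2}\big\|_1\le5\,\delta^{1/4}.$$

*Proof. Real times.* Put $B_t=e^{-itJ}Be^{itJ}$. In an eigenbasis of $\Omega$, with eigenvalues $\omega_m$,
$$(B_t\Omega-\Omega B)_{mn}=B_{mn}\,\omega_m^{2it}\big(\omega_n^{1-2it}-\omega_m^{1-2it}\big).$$
The function $\omega\mapsto\omega^{1-2it}$ has Lipschitz constant $|1-2it|$ on $(0,\infty)$. Hence $\|B_t\Omega-\Omega B\|_2\le(1+2|t|)\delta$.

The unitaries $\mathcal U_t=e^{-it(J+B)}e^{itJ}$ satisfy $\mathcal U_t'=-i\,\mathcal U_tB_t$ strongly. Therefore
$$\frac d{dt}\big(\mathcal U_t\Omega e^{itB}\big)=-i\,\mathcal U_t(B_t\Omega-\Omega B)e^{itB}.$$
Integrating gives $\|\mathcal U_t\Omega-\Omega e^{-itB}\|_2\le(|t|+t^2)\delta$. Duhamel's formula gives $\|[\Omega,e^{-itB}]\|_2\le|t|\delta$. Together,
$$\|(\mathcal U_t-e^{-itB})\Omega\|_2\le2(1+t^2)\delta. \tag{6}$$

*Analytic continuation.* For $0\le\operatorname{Re}z\le1$ define
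$$F(z)=\operatorname{Tr}\big[e^{-B/2}e^{-z(J+B)}e^{-(1-z)J}\big]-\operatorname{Tr}\big[e^{-B/2}e^{-zB}e^{-J}\big].$$
This function is continuous on the strip and analytic inside. Hölder's inequality and $\operatorname{Tr}e^{-J-B}\le1$ give $|F|\le2$. By (6), $|F(it)|\le2(1+t^2)\delta$.

So $F(z)/(1+z)^2$ is bounded by $2\delta$ on the left edge and by $1/2$ on the right edge. The three-lines theorem gives $|F(1/2)|\le\frac94\sqrt\delta$.

*Conclusion.* Expanding the square,
$$\|e^{-(J+B)/2}-e^{-B/2}\Omega\|_2^2=\operatorname{Tr}e^{-J-B}-\operatorname{Tr}[e^{-B}e^{-J}]-2\operatorname{Re}F(1/2).$$
By the Golden–Thompson inequality, this is at most $\frac92\sqrt\delta$. Finally, $\|SS^*-S'S'^*\|_1\le2\|S-S'\|_2$ whenever $\|S\|_2,\|S'\|_2\le1$. ∎

**Lemma 5 (comparison).** *For every bounded self-adjoint $A$ on $\mathfrak h$,*
$$\langle e^{d\Gamma(A)}\rangle\le\mathcal Z^{-1}e^{\theta}\,\langle e^{d\Gamma(A)}\rangle_0,\qquad\theta=w(0)\,\beta N\,(e^{\|A\|}-1)^2 .$$

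*Proof.* Put $a=\|A\|$ and $R=R_0^{1/2}e^AR_0^{1/2}$, so that $e^{-a}R_0\le R\le e^aR_0$. For $0\le r\le\frac12$, the Löwner–Heinz inequality gives
$$e^{-a}R_0^{2r}\le R^{2r}\le e^aR_0^{2r}.$$
Hence $S_r=R^rR_0^{-r}$ extends to a bounded invertible operator with $\|S_r^{\pm1}\|\le e^{a/2}$. These operators satisfy
$$S_0=1,\qquad S_{1/2}^*S_{1/2}=e^A,\qquad S_rR_0^{t}=R^{t}S_{r-t}\quad(0\le t\le r).$$

A hat will denote the $N$th tensor power restricted to $\mathfrak h_N$. Put $B^{(r)}=\hat S_rB\hat S_r^{-1}$. We claim that $\operatorname{Re}B^{(r)}\ge-\theta$.

Since $\|\log|S_r|\|\le a/2$, the commutator series gives $\big\||S_r|f_k|S_r|^{-1}-f_k\big\|\le e^a-1$. By the polar decomposition of $S_r$, it follows that $\|\operatorname{Im}(S_rf_kS_r^{-1})\|\le e^a-1$.

We have $\hat S_r\,d\Gamma(f_k)\hat S_r^{-1}=d\Gamma(S_rf_kS_r^{-1})$. Thus $\hat S_r\xi(f_k)\hat S_r^{-1}=\xi_1+i\xi_2$ with self-adjoint $\xi_1,\xi_2$ and $\|\xi_2\|^2\le\beta N(e^a-1)^2$. Now
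$$\operatorname{Re}(\xi_1+i\xi_2)^2=\xi_1^2-\xi_2^2\ge-\beta N(e^a-1)^2 .$$
Integrating against $\nu/2$ proves the claim. In particular $\|e^{-tB^{(r)}}\|\le e^{t\theta}$ for $t\ge0$.

Take $t=1/(2\ell)$. The intertwining relation gives
$$\hat S_{1/2}\big(\hat R_0^{\,t}e^{-tB}\big)^\ell=\big(\hat R^{\,t}e^{-tB^{(1/2-t)}}\big)\big(\hat R^{\,t}e^{-tB^{(1/2-2t)}}\big)\cdots\big(\hat R^{\,t}e^{-tB^{(0)}}\big).$$
By Hölder's inequality, the squared Hilbert–Schmidt norm of the right side is at most $e^\theta\operatorname{Tr}\hat R$.

Let $\ell\to\infty$. Trotter's formula and lower semicontinuity of the Hilbert–Schmidt norm give
$$\operatorname{Tr}\big[e^{d\Gamma(A)}e^{-\beta\, d\Gamma(h+U)-B}\big]\le e^\theta\operatorname{Tr}\hat R=e^\theta\operatorname{Tr}\big[e^{d\Gamma(A)}\hat R_0\big].$$
Divide by $\mathcal Z\operatorname{Tr}\hat R_0$. ∎

## 4. Proof of Theorem 3

The coefficient of $\psi^{\otimes N}$ on the occupation vector $(n_j)$ is $(N!/\prod n_j!)^{1/2}\prod\psi_j^{n_j}$. Moreover, $\mathbb E[z^n\bar z^{\,m}]=n!\,\delta_{nm}$ for a standard complex Gaussian $z$. So the Gaussian average of $|\psi^{\otimes N}\rangle\langle\psi^{\otimes N}|$ is diagonal, with entries $N!\,e^{-\beta\sum e_jn_j}$. This proves
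$$G_0=\int\Pi_v\,d\mu. \tag{7}$$

Define $\bar\xi(A)=\langle v^{\otimes N},\xi(A)v^{\otimes N}\rangle$. By (1), $b=\frac12|\bar\xi(f_\cdot)|_\nu^2$. By (7), (4) and Jensen's inequality,
$$\int\bar\xi(A)^2d\mu\le\langle\xi(A)^2\rangle_0,\qquad\int b\,d\mu\le\langle B\rangle_0\le C,\qquad\int e^{-b}d\mu\ge c. \tag{8}$$

In the state $v^{\otimes N}$ the positions $x_i$ are independent with density $|v|^2$. We have $\xi(f_k)=\bar\xi(f_k)+r_k$, where
$$r_k=\sqrt{\beta/N}\,\sum_{i=1}^N\big(f_k(x_i)-\langle v,f_kv\rangle\big).$$
The summands are independent centered vectors in $L^2(\nu)$ of norm at most $2w(0)^{1/2}$. Hence $\mathbb E_v|r|_\nu^2\le C\beta$ and $\mathbb E_v|r|_\nu^4\le C\beta^2$.

Since $B-b=\langle\bar\xi(f_\cdot),r\rangle_\nu+\frac12|r|_\nu^2$, it follows that
$$\operatorname{Var}_vB\le C\beta\,(1+b(v)).$$
Skew information is convex, and it is trace-norm continuous by the Powers–Størmer inequality. Jensen's inequality applied to (7) therefore yields
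$$\|[B,G_0^{1/2}]\|_2^2\le2\int\operatorname{Var}_vB\,d\mu\le C\beta .$$
By Lemma 4,
$$\|e^{-J-B}-e^{-B/2}G_0e^{-B/2}\|_1\le C\beta^{1/8}.$$

The map $a\mapsto e^{-|a|_\nu^2/4}$ is $1$-Lipschitz, so $\|(e^{-B/2}-e^{-b/2})v^{\otimes N}\|^2\le\mathbb E_v|r|_\nu^2\le C\beta$. With (7), this gives
$$\Big\|e^{-B/2}G_0e^{-B/2}-\int e^{-b}\,\Pi_v\,d\mu\Big\|_1\le C\beta^{1/2}.$$
Both normalizing constants are bounded below, by (4) and (8). The last two displays and (2) prove the theorem. ∎

## 5. The limit of the reference state

All asserted limits are independent of the choice of subsequence. We may therefore pass to a subsequence along which Lemma 1 applies to $U=U_{N,\beta}$. For now let $\lambda_j$ denote $\lim e_j$. Lemma 7 will show that this agrees with Section 1.3.

Let $T/T_c\to\tau\in(0,\infty)$. We have $e_j\ge e_*$ for $j\ge1$, and $e_j=E_j+O(1)$ uniformly. So for every $\varepsilon>0$ there is an $\ell$ such that, for all $N$,
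$$(1-\varepsilon)(j/L)^{1/\alpha}\le e_j\le(1+\varepsilon)(j/L)^{1/\alpha}\qquad(j>\ell).$$

The summands of $\Lambda$ and $\sigma^2$ decrease with $e_j$. The first $\ell$ of them contribute $O(T)$ and $O(T^2)$ respectively. Compare the remaining terms with
$$L\alpha T^\alpha\int_{c\beta}^\infty x^{\alpha-1}F(x)\,dx,\qquad F(x)=\frac1{e^x-1}\quad\text{or}\quad F(x)=\frac{e^x}{(e^x-1)^2}.$$
For $\sigma^2$ with $\alpha<2$, use instead dominated convergence and $\beta^2m_j(1+m_j)\le e_j^{-2}$. The result is
$$\frac\Lambda N\to\tau^\alpha,\qquad\sigma^2\sim\begin{cases}T^2\sum_{j\ge1}\lambda_j^{-2},&\alpha<2,\\[2pt] 3\tau^2\pi^{-2}N\log N,&\alpha=2,\\[2pt] \tau^\alpha N\,\zeta(\alpha-1)/\zeta(\alpha),&\alpha>2.\end{cases} \tag{9}$$
In particular,
$$T=o(N),\qquad cT\le\sigma=o(N),\qquad\sigma^2\ge cN,\qquad\kappa^2:=\beta\sigma^2/N\to0. \tag{10}$$

Thus $y_N\to+\infty$ if $\tau<1$, and $y_N\to-\infty$ if $\tau>1$. By Lemma 2, $y_N$ is continuous in $T$. The intermediate value theorem now proves the last sentence of Theorem 2.

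From here on, assume the hypotheses of Theorem 1 or of Theorem 2. Let $Z_j$ be independent geometric variables with means $m_j$, and put
$$Y_N=\frac1\sigma\Big(\Lambda-\sum_{j\ge1}Z_j\Big).$$
Let $z_j$ be independent standard complex Gaussians. If $\alpha\ge2$, let $Y$ be a standard normal independent of them. If $\alpha<2$, let
$$Y=\Big(\sum_j\lambda_j^{-2}\Big)^{-1/2}\sum_j\frac{1-|z_j|^2}{\lambda_j}.$$

**Lemma 6.** *For every $\ell$,*
$$(Y_N,\beta Z_1,\dots,\beta Z_\ell)\to(Y,|z_1|^2/\lambda_1,\dots,|z_\ell|^2/\lambda_\ell)$$
*in distribution. Moreover, $\mathbb Ee^{c|Y_N|}\le C$.*

*Proof.* Each $\beta Z_j$ converges to an exponential variable of mean $1/\lambda_j$.

If $\alpha<2$, then $\operatorname{Var}(\beta\sum_{j>\ell}Z_j)\le\sum_{j>\ell}e_j^{-2}$. This tends to zero as $\ell\to\infty$, uniformly in $N$, and the convergence follows.

If $\alpha\ge2$, then $T=o(\sigma)$, so any fixed number of terms can be dropped from $Y_N$. Since $\mathbb E|Z_j-m_j|^3\le Cm_j(1+m_j)^2$, the Lyapunov ratio is at most $C(1+m_1)/\sigma\to0$. This gives the central limit theorem and the independence.

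Finally, the second derivative of $\log\mathbb Ee^{sZ_j}$ is $\frac14\sinh^{-2}((\beta e_j-s)/2)$. This is at most $Cm_j(1+m_j)$ when $|s|\le\min(1,\beta e_*/2)$. Take $s=\pm c/\sigma$, which is allowed by (10), and sum over $j$. ∎

The law of $Y$ has no atoms and is unbounded above. For $\alpha<2$, unboundedness follows from $\sum_j\lambda_j^{-1}=\infty$: finitely many terms can make the sum large, and the independent centered remainder is nonnegative with positive probability.

Put
$$\pi_N=\mathbb P\Big(\sum_jZ_j\le N\Big)=\mathbb P(y_N+Y_N\ge0).$$
Then $\pi_N\to1$ under the hypotheses of Theorem 1, and $\pi_N\to\mathbb P(y+Y>0)>0$ under those of Theorem 2.

In the state $G_0$, the variable $\mathcal Y=(n_0-N+\Lambda)/\sigma$ has the law of $Y_N$ conditioned on this event. Hence
$$\langle e^{c|\mathcal Y|}\rangle_0\le C,\qquad\bar n_0=N-\Lambda+O(\sigma)=gN+o(N). \tag{11}$$

Similarly, for all unit vectors $\chi\perp u_0$,
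$$\langle e^{c\,\mathcal N(\chi)/\sigma}\rangle_0\le C. \tag{12}$$
To see this, identify $\mathfrak h_N$ with the subspace of the Fock space over $Q\mathfrak h$ that has at most $N$ particles. Then $G_0$ is at most $\pi_N^{-1}$ times the quasi-free state with mean occupations $m_j$. In that state $\mathcal N(\chi)$ is geometric with mean $\sum_jm_j|\chi_j|^2\le m_1\le\sigma$.

By Lemma 5, (4) and (10), for every unit vector $\varphi$ and $|s|\le1$,
$$\langle e^{s\,\mathcal N(\varphi)/\sigma}\rangle\le C\,\langle e^{s\,\mathcal N(\varphi)/\sigma}\rangle_0. \tag{13}$$

**Lemma 7.** *The function $u=\lim u_0$ is the unique normalized minimizer of $\mathcal E$ up to a phase, and $h+U_\infty=h_*$.*

*Proof.* We have $\rho_0=\bar n_0u_0^2+\sum_{j\ge1}\bar n_ju_j^2$. By (11), the first term contributes $g\,w*u^2$ to $U_\infty$.

Also $\bar n_j\le m_j$ and $\sum_{j\ge1}(m_j-\bar n_j)=O(\sigma)$. So, up to $o(N)$ in $L^1$, the second term equals
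$$\sum_{j\ge1}m_ju_j^2=\sum_{k\ge1}\sum_{j\ge1}e^{-k\beta e_j}u_j^2 .$$
Fix $\varepsilon>0$. The terms with $k\beta>\varepsilon$ have mass at most $\sum_{j\ge1}e^{-\varepsilon e_j}(1+m_j)\le C_\varepsilon T=o(N)$. Adding $j=0$ to the other terms adds mass at most $\varepsilon T$.

Up to $o(N)$, the second term is therefore a positive combination, of total mass $(1-g)N+o(N)$, of the probability densities
$$q_s(x)=\frac{e^{-s(h+U)}(x,x)}{\operatorname{Tr}e^{-s(h+U)}},\qquad s\le\varepsilon .$$

By the Feynman–Kac formula, $k_s(x)=(4\pi s)^{d/2}e^{-sh}(x,x)$ is uniformly bounded for $s\le1$ and tends to $1$ pointwise as $s\to0$. Adding $U$ changes it by a factor between $e^{-sw(0)}$ and $e^{sw(0)}$.

If $|X|<\infty$, then $q_s\to1/|X|$ in $L^1$. If $|X|=\infty$, Fatou's lemma gives $\int k_s\to\infty$, so $\|q_s\|_\infty\to0$. In that case $w*q_s\to0$ uniformly, because $w$ vanishes at infinity. In both cases $w*q_s\to U_{\rm th}$, uniformly in $x$ and $N$.

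Letting $N\to\infty$ and then $\varepsilon\to0$ gives
$$U_\infty=g\,w*u^2+(1-g)U_{\rm th}.$$

The function $u$ is the ground state of $h+U_\infty$. Call its energy $E$. For normalized $\varphi$,
$$\mathcal E(\varphi)-\mathcal E(u)=\langle\varphi,(h+U_\infty-E)\varphi\rangle+\frac g2\big\langle|\varphi|^2-u^2,\ w*(|\varphi|^2-u^2)\big\rangle .$$
Both terms are nonnegative, and the first vanishes only for multiples of $u$. ∎

## 6. Proof of Theorem 1

Define a probability measure $\mathbf P$ as follows. Draw $v$ from $\mu$ and put $v_j=\langle u_j,v\rangle$. Given $v$, draw $(n_j)_{j\ge0}$ from the multinomial law with $N$ trials and probabilities $|v_j|^2$.

By (7), $(n_j)$ has the law of the occupation numbers in $G_0$. Under $\mathbf P'=e^{-b}\mathbf P/\mathbf Ee^{-b}$ it has their law in $G_{\rm cl}$. By (8), $\mathbf P'\le C\mathbf P$ and $G_{\rm cl}\le CG_0$. By the definition of $\mu$, under $\mathbf P$ the phases of the $v_j$ are independent, uniform, and independent of $(|v_j|,n_j)_j$.

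### Step 1. The weight is nearly quadratic

Put $\eta=\sqrt{\beta N}\,\overline{v_0}\,Qv$ and $A^{\rm d}=PAP+QAQ$. For self-adjoint $A$ with $\|A\|\le1$,
$$\bar\xi(A)=2\operatorname{Re}\langle Au_0,\eta\rangle+\bar\xi(A^{\rm d}),\qquad\mathbf E\,\bar\xi(A^{\rm d})^2\le17\kappa^2. \tag{14}$$
The identity holds because $\gamma_0$ is diagonal. The bound follows from (8) and (3).

Let $K_N=\int|f_ku_0\rangle\langle f_ku_0|\,d\nu$. This operator has kernel $u_0(x)w(x-y)u_0(y)$ and trace $w(0)$. Put
$$b'=2\langle\operatorname{Re}\eta,K_N\operatorname{Re}\eta\rangle .$$
By (14) and the triangle inequality in $L^2(\nu)$,
$$\mathbf E\big(\sqrt b-\sqrt{b'}\big)^2\le C\kappa^2\to0. \tag{15}$$

Let $b'_\ell$ be defined like $b'$, using only the components $\eta_1,\dots,\eta_\ell$. The variables $\operatorname{Re}\eta_j$ are centered and uncorrelated, and $\mathbf E|\eta_j|^2\le\beta\bar n_j\le1/e_j$. Hence
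$$\mathbf E\big(\sqrt{b'}-\sqrt{b'_\ell}\big)^2\le2\sum_{j>\ell}\frac{(K_N)_{jj}}{e_j}\le\frac{2w(0)}{e_{\ell+1}}. \tag{16}$$

### Step 2. The joint limit

A binomial variable $n$ with mean $m>0$ satisfies $\mathbb E(\sqrt n-\sqrt m)^2\le\operatorname{Var}(n)/m\le1$. Hence, in probability,
$$\sqrt{\beta N}\,|v_j|-\sqrt{\beta n_j}\to0,\qquad |v_0|\to\sqrt g .$$
Lemma 6, $\pi_N\to1$ and the independence of the phases now give
$$(\mathcal Y,\eta_1,\dots,\eta_\ell)\to\big(Y,\sqrt{g/\lambda_1}\,z_1,\dots,\sqrt{g/\lambda_\ell}\,z_\ell\big).$$

By Lemmas 1 and 7, $(K_N)_{ij}\to K_{ij}$ for $i,j\ge1$. Write $z_j=(a_j+i\tilde a_j)/\sqrt2$. Then (15) and (16) imply
$$(\mathcal Y,b)\to(Y,b_\infty),\qquad b_\infty=g\,\langle a,D^{-1/2}KD^{-1/2}a\rangle .$$
The quadratic form is well defined because $K$ is trace class. Consequently, under $\mathbf P'$, the variable $\mathcal Y$ converges to the law of $Y$ reweighted by $e^{-b_\infty}$.

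### Step 3. The reweighted law

If $\alpha\ge2$, then $Y$ is independent of $b_\infty$ and remains standard normal.

Let $\alpha<2$. After reweighting, $\tilde a$ is unchanged and remains independent of $a$. The sequence $a$ becomes centered Gaussian with covariance
$$\Sigma=(1+2gD^{-1/2}KD^{-1/2})^{-1}.$$
The series $\sum_j(a_j^2-1)/\lambda_j$ still converges in $L^2$, since the new density is bounded.

Minus its new mean, this series is the centered quadratic form of a standard Gaussian sequence with Hilbert–Schmidt matrix $\Sigma^{1/2}D^{-1}\Sigma^{1/2}$. That matrix has the same eigenvalues as
$$D^{-1/2}\,\Sigma\,D^{-1/2}=(D+2gK)^{-1}.$$
So the reweighted $Y$, after centering, has the law of $(\sum_j\lambda_j^{-2})^{-1/2}\,W$.

### Step 4. The condensate wave function

It remains to replace $u_0$ by $\varphi_N$ and to control the moments. Let $A$ be self-adjoint with $\|A\|\le1$.

The law of $\eta$ and the value of $b'$ are invariant under $\eta\mapsto-\eta$. Hence $\mathbf E[e^{-b'}\operatorname{Re}\langle Au_0,\eta\rangle]=0$. Since $|e^{-b}-e^{-b'}|\le|\sqrt b-\sqrt{b'}|$, it follows from (4), (8), (14) and (15) that
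$$|\operatorname{Tr}G_{\rm cl}\,\xi(A)|\le C\kappa .$$

The second moment of $\xi(A)$ is bounded in $G_{\rm cl}$, by (4) and $G_{\rm cl}\le CG_0$. It is also bounded in $G$, by (5) and Lemma 5 applied to $\pm\sqrt{\beta/N}\,A$.

We use a consequence of the Cauchy–Schwarz inequality. If an observable $O$ has second moment at most $M^2$ in two states $\rho$ and $\rho'$, then
$$|\operatorname{Tr}(\rho-\rho')O|\le2M\,\|\rho-\rho'\|_1^{1/2}. \tag{17}$$
With Theorem 3, this gives $|\langle\xi(A)\rangle|\le C(\kappa+\beta^{1/16})$, uniformly in $A$. Equivalently,
$$\|\gamma-\gamma_0\|_1\le C(\kappa+\beta^{1/16})\sqrt{NT}=o\big(\sqrt{NT}\big). \tag{18}$$

Let $\bar n$ be the top eigenvalue of $\gamma$. Then $\bar n\ge\bar n_0-\|\gamma-\gamma_0\|$ and $(\bar n-\gamma_0)Q\varphi_N=Q(\gamma-\gamma_0)\varphi_N$. Hence, whenever the denominator is positive,
$$\varepsilon:=\|Q\varphi_N\|\le\frac{\|\gamma-\gamma_0\|}{\bar n_0-\max_{j\ge1}\bar n_j-\|\gamma-\gamma_0\|}. \tag{19}$$
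Here $\bar n_0\sim gN$, and $\bar n_j\le CT$ for $j\ge1$. By (18), the top eigenvalue of $\gamma$ is simple for large $N$, and
$$N\varepsilon^2=o(T). \tag{20}$$
In particular, $\varphi_N\to u_*$ up to a phase.

### Step 5. Conclusion

Choose the phase so that $\varphi_N=\sqrt{1-\varepsilon^2}\,u_0+\varepsilon\chi$, with a unit vector $\chi\perp u_0$. Put
$$p=|v_0|^2,\qquad q=|\langle\chi,v\rangle|^2,\qquad p'=|\langle\varphi_N,v\rangle|^2 .$$
Then
$$|p'-p|\le\varepsilon^2|q-p|+2\varepsilon\sqrt{pq}. \tag{21}$$

Given $v$, couple $n_0\sim\mathrm{Bin}(N,p)$ with $n'\sim\mathrm{Bin}(N,p')$ so that $|n'-n_0|\sim\mathrm{Bin}(N,|p'-p|)$. Under $\mathbf P$, $n'$ has the law of $\mathcal N(\varphi_N)$ in $G_0$. Under $\mathbf P'$, it has the law of $\mathcal N(\varphi_N)$ in $G_{\rm cl}$.

We have $N\mathbf Eq=\langle\chi,\gamma_0\chi\rangle\le CT$. So (20) and (21) give
$$\mathbf E|n'-n_0|\le N\varepsilon^2+C\varepsilon\sqrt{NT}=o(T)=o(\sigma).$$
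The same holds under $\mathbf P'$. By Step 2 and Theorem 3, $(N_0-N+\Lambda)/\sigma$ converges in distribution to the reweighted $Y$.

For the moments, note that (21) also gives $|p'-p|\le2\varepsilon^2+q$. With $s=c/\sigma$,
$$\mathbf Ee^{s|n'-n_0|}=\mathbf E\big(1+(e^s-1)|p'-p|\big)^N\le e^{2N\varepsilon^2(e^s-1)}\,\langle e^{s\,\mathcal N(\chi)}\rangle_0\le C,$$
by (12) and (20). Together with (11) and Cauchy–Schwarz, this bounds
$$\big\langle e^{\pm c(\mathcal N(\varphi_N)-N+\Lambda)/\sigma}\big\rangle_0$$
for a smaller $c$. By (13), these expectations are also bounded in $G$.

Hence all moments of $(N_0-N+\Lambda)/\sigma$ converge. In particular $\mathbb EN_0=N-\Lambda+O(\sigma)\sim gN$. Subtracting the mean and using Step 3 and (9) proves Theorem 1. ∎

## 7. Proof of Theorem 2

Now $\bar n_0=O(\sigma)=o(N)$ by (11). So (3) and (8) give
$$\int b\,d\mu\le\langle B\rangle_0\le C(\kappa^2+\bar n_0/N+\beta)\to0 .$$
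By (7) and Theorem 3,
$$\|G-G_0\|_1\to0. \tag{22}$$

In $G_0$, the variable $n_0/\sigma$ has the law of $y_N+Y_N$ conditioned to be nonnegative. By Lemma 6 it has the asserted limit. As before, it remains to control the moments and to replace $u_0$ by $\varphi_N$.

*Moments.* Every unit vector $\varphi$ lies in the span of $u_0$ and some unit vector $\chi\perp u_0$. Then $|\langle\varphi,v\rangle|^2\le|v_0|^2+|\langle\chi,v\rangle|^2$. By (7), $\mathcal N(\varphi)$ is stochastically dominated in $G_0$ by the sum of the commuting observables $n_0$ and $\mathcal N(\chi)$. So (11), (12), Cauchy–Schwarz and (13) give
$$\sup_{\|\varphi\|=1}\Big(\langle e^{c\,\mathcal N(\varphi)/\sigma}\rangle_0+\langle e^{c\,\mathcal N(\varphi)/\sigma}\rangle\Big)\le C. \tag{23}$$
By (17), (22) and (23), $\|\gamma-\gamma_0\|=o(\sigma)$.

*The gap of $\gamma_0$.* For $i\ne j$, moving one particle from level $j$ to level $i$ gives
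$$\langle n_j(n_i+1)\rangle_0=e^{-\beta(e_j-e_i)}\langle n_i(n_j+1)\rangle_0 .$$
Therefore
$$\bar n_i-\bar n_j=\big(1-e^{-\beta(e_j-e_i)}\big)\langle n_i(n_j+1)\rangle_0 .$$
It follows that $\bar n_j$ is nonincreasing in $j$, and that
$$\frac{\bar n_0-\bar n_1}\sigma\ge c\,\Big\langle\frac{n_0}\sigma\cdot\beta n_1\Big\rangle_0 .$$
By Lemma 6, $(n_0/\sigma,\beta n_1)$ converges in law to a pair of almost surely positive variables. Fatou's lemma gives $\bar n_0-\bar n_1\ge c\sigma$. Hence $\varepsilon\to0$ by (19).

*Conclusion.* Use the coupling of Step 5. By (21), $|p'-p|\le2\varepsilon(p+q)$, so
$$\mathbf E|n'-n_0|\le4\varepsilon\,\bar n_0=o(\sigma).$$
Thus $\mathcal N(\varphi_N)/\sigma$ has the asserted limit in $G_0$. By (22) it has the same limit in $G$, and by (23) all its moments converge. ∎
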